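\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\a{\mathfrak a}\def\b{\mathfrak b}\def\c{\mathfrak c}\def\e{\mathfrak e}
\def\f{\mathfrak f}\def\g{\mathfrak g}\def\h{\mathfrak h}\def\i{\mathfrak i}
\def\j{\mathfrak j}\def\k{\mathfrak k}\def\l{\mathfrak l}\def\m{\mathfrak m}
\def\n{\mathfrak n}\def\p{\mathfrak p}\def\q{\mathfrak q}\def\s{\mathfrak s}
\def\t{\mathfrak t}\def\u{\mathfrak u}\def\v{\mathfrak v}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\tf{\tilde{\mathfrak f}}\def\hh{\tilde{\mathfrak h}}
\def\ua{\underline\alpha}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\re}{Re}
\newtheorem{theo}{Theorem}\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}\newtheorem*{cor}{Corollary}
\theoremstyle{remark}\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{\bf Manin triples for complex reductive Lie algebras:\\
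short proofs of Delorme's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\noindent{\bf Abstract.}
We give short proofs of Delorme's classification of the Lagrangian subalgebras
of a complex reductive Lie algebra, and of his theorems on the descent and
lifting of Manin triples. Reduction along a Borel subalgebra shows that every
Lagrangian subalgebra contains a semisimple element separating the roots of each
simple ideal. The classification is read off from the eigenspaces of this
element. Only textbook structure theory is used.

\section{Introduction}

Let $\g$ be a finite dimensional complex reductive Lie algebra and $G$ the
corresponding simply connected group. Analytic subgroups are denoted by the
capital letters matching their Lie algebras. A {\bf Manin form} is a symmetric
invariant $\R$-bilinear form $B$ on $\g$ of signature
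$(\dim_\C\g,\dim_\C\g)$. It is {\bf special} if it vanishes identically on no
nonzero complex semisimple subalgebra. A real subspace is {\bf Lagrangian} if it
equals its orthogonal, that is, if it is isotropic and of half the real
dimension. A {\bf Manin triple} $(B,\i,\i')$ consists of a Manin form and two
real Lagrangian subalgebras with $\g=\i\oplus\i'$.

An {\bf af-involution} of a complex semisimple Lie algebra $\m$ is an
$\R$-linear involutive automorphism $\sigma$ of the following kind: $\m$ is the
direct sum of a $\sigma$-stable ideal $\m_0$, on which $\sigma$ is antilinear,
and of pairs of simple ideals which $\sigma$ exchanges $\C$-linearly. Its fixed
algebra $\m^\sigma$ is semisimple of real dimension $\dim_\C\m$. This algebra
determines $\sigma$, because the two eigenspaces of $\sigma$ are orthogonal for
the real Killing form.

We prove the four theorems of Delorme's paper [D1], with no added hypothesis.
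The first extends results of Karolinsky [K1], [K2], who treated particular forms.

\begin{theo}
Let $\i$ be a Lagrangian subalgebra for a Manin form $B$, with nilpotent
radical $\n$.
\begin{enumerate}
\item[a)] The normalizer $\p$ of $\n$ in $\g$ is a parabolic subalgebra which
contains $\i$ and has nilpotent radical $\n$.
\item[b)] Let $\p=\l\oplus\n$ be any Langlands decomposition, $\m=[\l,\l]$, and
$\a$ the center of $\l$. Then $\h=\i\cap\m$ is isotropic and is the fixed algebra
of an af-involution $\sigma$ of $\m$. If $B$ is special, $\h$ is a real form
of $\m$.
\item[c)] The space $\i_\a=\i\cap\a$ is Lagrangian in $\a$.
\item[d)] $\i=\h\oplus\i_\a\oplus\n$.
\end{enumerate}
Conversely, take a parabolic subalgebra $\p=\m\oplus\a\oplus\n$, an af-involution
of $\m$ with isotropic fixed algebra $\h$, and a Lagrangian subspace $\i_\a$ of
$\a$. Then $\h\oplus\i_\a\oplus\n$ is a Lagrangian subalgebra with nilpotent
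radical $\n$.
\end{theo}

We say that $\i$ is {\bf under} $\p$. Primed letters will denote the same objects
for a second Lagrangian subalgebra $\i'$. Fix opposite Borel subalgebras
$\b_0,\b_0'$ and put $\j_0=\b_0\cap\b_0'$. A Manin triple under $(\p,\p')$ is
{\bf standard} if $\b_0\subset\p$ and $\b_0'\subset\p'$. Every Manin triple is
conjugate to a standard one (Proposition 1).

In the next three statements $\p\supset\b_0$ and $\p'\supset\b_0'$, and the Levi
factors $\l,\l'$ contain $\j_0$. We put $\g_1=\l\cap\l'$ and $B_1=B|_{\g_1}$, and
we let $\rho:\p\to\l$ and $\rho':\p'\to\l'$ be the projections along $\n$ and
$\n'$. For $\i$ under $\p$ and $\i'$ under $\p'$, set
$$r(\i)=\rho'(\i\cap\l\cap\p'),\qquad r'(\i')=\rho(\i'\cap\l'\cap\p).$$

\begin{theo}
If $\g$ is not abelian and has a Manin triple under $(\p,\p')$, then
$\g_1\ne\g$.
\end{theo}

\begin{theo}
Let $\i,\i'$ be Lagrangian subalgebras under $\p,\p'$. Then $\i_1=r(\i)$ and
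$\i_1'=r'(\i')$ are Lagrangian subalgebras of $\g_1$. Moreover $(B,\i,\i')$ is a
Manin triple if and only if $(B_1,\i_1,\i_1')$ is a Manin triple in $\g_1$ and
$\h\cap\n'=\h'\cap\n=0$.
\end{theo}

In that case $(B_1,\i_1,\i_1')$ is the {\bf predecessor} of $(B,\i,\i')$.

A Cartan subalgebra of a real Lie algebra is {\bf fundamental} if its image in
the quotient by the radical has no real-valued root. We write $\Delta(V,\j)$ for
the set of nonzero weights of $\j$ in $V$. Let $\i_1$ be a Lagrangian subalgebra
of $\g_1$ under $\p_1$, with nilpotent radical $\n_1$. Consider the following
conditions on a pair $(\sigma,\tf)$.
\begin{enumerate}
\item[1)] $\sigma$ is an af-involution of $\m$ with isotropic fixed algebra $\h$,
and $\tf$ is a fundamental Cartan subalgebra of $\i_1$. One has
$\tf=(\tf\cap\h)\oplus(\tf\cap\a)$, and $\tf\cap\a$ is Lagrangian in $\a$. The
centralizer $\j$ of $\tf$ in $\g$ is a Cartan subalgebra of $\g$ lying in $\g_1$.
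\item[2)] $\h\cap\n'=0$.
\item[3)] Some Borel subalgebra $\b$ of $\m$ satisfies
$\j\cap\m\subset\b\subset\m\cap\p'$ and $\b+\sigma(\b)=\m$.
\item[4)] Exactly one Levi factor of $\p_1$ contains $\tf$, and its derived
algebra $\m_1$ is that of $(\m\cap\l')\cap\sigma(\m\cap\l')$.
\item[5)] The rule $\sigma(\m^\alpha)=\m^{\ua}$ defines a permutation of
$\Delta(\m,\j)$, and $\n_1$ is the sum of the $\m^{\ua}$ with
$\alpha\in\Delta(\m\cap\n',\j)$ and $\ua\in\Delta(\m\cap\l',\j)$. In other words,
$\n_1=\l'\cap\sigma(\m\cap\n')$.
\item[6)] The restriction of $\sigma$ to $\m_1$ is the af-involution with fixed
algebra $\i_1\cap\m_1$.
\end{enumerate}
Conditions $1')$--$6')$ on a pair $(\sigma',\tf')$ are obtained by exchanging
primed and unprimed letters. A standard triple is {\bf linked} to its
predecessor, with {\bf link} $(\tf,\tf')$, if $\tf,\tf'$ are fundamental Cartan
subalgebras of $\i,\i'$ and all twelve conditions hold for the involutions
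$\sigma,\sigma'$ of $\i,\i'$.

\begin{theo}
{\rm(i)} Every Manin triple under $(\p,\p')$ is conjugate under $P\cap P'$ to one
which is linked to its predecessor. The conjugation can be chosen so that the
predecessor $(B_1,\i_1,\i_1')$ is unchanged and the link is any prescribed pair
of fundamental Cartan subalgebras of $\i_1$ and $\i_1'$.

{\rm(ii)} Conversely, let $B$ be a Manin form on $\g$ and $(B_1,\i_1,\i_1')$ a
Manin triple in $\g_1$. Suppose that $(\sigma,\tf)$ and $(\sigma',\tf')$ satisfy
$1)$--$6)$ and $1')$--$6')$. Put
$$\i=\h\oplus(\tf\cap\a)\oplus\n,\qquad \i'=\h'\oplus(\tf'\cap\a')\oplus\n'.$$
Then $(B,\i,\i')$ is a Manin triple under $(\p,\p')$, linked to
$(B_1,\i_1,\i_1')$ with link $(\tf,\tf')$.
\end{theo}

\noindent{\bf Comments on the proofs.}
The proof of Theorem 1 in [D1], taken up again in [D2], starts from the radical
of $\i$. It builds a torus there by induction and Jordan decomposition, and must
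then exclude a leftover nilpotent part in $\m$. Regular elements of $\i$ are
obtained afterwards, as a consequence [D1, Lemme 11]. Later papers such as [EL]
and [LY] quote the classification.

Here the order is reversed. A regular element is found first, by linear algebra
(Lemmas 2--4), and $\p$ is then given by the explicit formula (1.1). No criterion
of Morozov or Borel--Tits type is needed to see that it is parabolic. For
Theorem 2, an orthogonality argument replaces the case analysis of
[D1, Proposition 3]. For Theorem 4, the same regular element and one bigrading of
$\m$ replace Matsuki's description of open orbits in flag manifolds [M1], [M2].

\medskip\noindent{\bf Acknowledgment of sources.}
Lemma 1 is well known (compare [D1, Lemmes 1 and 6]). Lemma 2 is the usual
coisotropic reduction, which also appears in [LY, Section 2]. The use of the line
$\C H_\gamma$ in Lemma 3 comes from [D1, Lemme 10]. The dimension count in
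Theorem 1 is a form of Goursat's lemma and has a counterpart in [D1, Lemme 9].
Lemma 5 is due to Gantmacher [G] (see also [J]), and we prove it by the open
twisted class argument familiar from Lang and Steinberg [S]. The use of
$\sigma\sigma'$ in Theorem 2, the outline of the proof of Theorem 3, the formula
for $r(\i)$ in Proposition 2, and the conjugating groups in Theorem 4 all come
from [D1]. I know the proof in [K1] only through what [D1] says of it.

\section{Lagrangian subalgebras}

An element of $\g$ is called regular if it is semisimple and its centralizer is a
Cartan subalgebra. We use the following standard facts (see [Bou], [Bor], [Kn]).
\begin{enumerate}
\item[(F1)] A complex solvable subalgebra of $\g$ lies in a Borel subalgebra. The
pairs formed by a Borel subalgebra and a Cartan subalgebra in it are conjugate.
Any two parabolic subalgebras contain a common Cartan subalgebra of $\g$.
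\item[(F2)] Let $\j$ be a Cartan subalgebra of $\g$. A complex subalgebra
$\p\supset\j$ is parabolic if and only if it contains $\g^\alpha$ or
$\g^{-\alpha}$ for each root $\alpha$. There is then $X\in\j$, with $\ad X$ having
real eigenvalues, such that $\ker\ad X$ is the only Levi factor containing $\j$
and the positive eigenspaces add up to the nilpotent radical $\n$. The normalizer
of $\n$ is $\p$, the Levi factors are conjugate under $N$, and $\Ad(N)x=x+\n$ for
regular $x\in\j$. A parabolic subalgebra or Levi factor containing a regular
element contains its centralizer.
\item[(F3)] A real Lie algebra $\k$ has a Levi decomposition and a fundamental
Cartan subalgebra, and its nilpotent radical is $[\k,\rad\k]$. Surjective
morphisms map Cartan subalgebras onto Cartan subalgebras.
\end{enumerate}
Let $\s_k$ be the simple ideals of $\g$, with Killing forms $K_k$ and projections
$\pi_k:\g\to\s_k$. Fix a Manin form $B$.

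\begin{lem}
{\rm(i)} An $\R$-linear isomorphism between complex simple Lie algebras is linear
or antilinear.

{\rm(ii)} The center of $\g$ and the $\s_k$ are mutually orthogonal, and
$B=\re(\lambda_kK_k)$ on $\s_k$ for some $\lambda_k\in\C^*$.
\end{lem}

\begin{proof}
Let $T$ be an $\R$-linear endomorphism of a complex simple algebra $\s$ commuting
with $\ad\s$. For $c\in\C$ we have $T(c[x,y])=[cx,Ty]=c\,T[x,y]$. So $T$ is
$\C$-linear, and is a scalar by Schur's lemma. For (i), apply this to
$T=\tau^{-1}\circ\sqrt{-1}\circ\tau$, where $\tau$ is the isomorphism, and note
that $T^2=-1$. For (ii), apply it to the map defined by $B(x,y)=\re K_k(Tx,y)$.
The orthogonality follows from $B([x,y],w)=B(x,[y,w])$.
\end{proof}

By (i), an $\R$-linear involutive automorphism of $\m$ is an af-involution exactly
when it is antilinear on each simple ideal that it preserves. By (ii), root spaces
are orthogonal to $\j$, and $\g^\alpha\perp\g^\beta$ unless $\alpha+\beta=0$. Hence
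a parabolic subalgebra $\p=\l\oplus\n$ has $\p^\perp=\n$, and $B$ is nondegenerate
on $\l$, on its center, and on each of its simple ideals. A nondegenerate form
with a Lagrangian subspace has split signature, so the results below apply to
$\l$ whenever it has such a subspace.

\begin{lem}
Let $\p=\l\oplus\n$ be parabolic, with projection $\rho:\p\to\l$. If $V$ is
Lagrangian in $\g$, then $W=\rho(V\cap\p)$ is Lagrangian in $\l$.
\end{lem}

\begin{proof}
We have $W\oplus\n=(V\cap\p)+\n$, whose orthogonal is
$(V+\n)\cap\p=(V\cap\p)+\n$. Intersecting with $\l$ gives $W^\perp\cap\l=W$.
\end{proof}

\begin{lem}
A Lagrangian subspace $V$ of a Cartan subalgebra $\j$ contains an element $x$ such
that, for each $k$, the numbers $\alpha(x)$, $\alpha\in\Delta(\s_k,\j)$, are
nonzero and pairwise distinct. In particular $x$ is regular.
\end{lem}

\begin{proof}
Let $\gamma$ be a root of $\s_k$ or a difference of two distinct roots of $\s_k$.
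Its $K_k$-dual $H_\gamma\in\j\cap\s_k$ satisfies $\gamma(H_\gamma)>0$, and
$$B(cH_\gamma,y)=\re\big(\lambda_k\,c\,\gamma(y)\big),\qquad c\in\C,\ y\in\j.$$
If $\gamma$ vanished on $V$, then $\C H_\gamma$ would lie in $V^\perp\cap\j=V$.
This is impossible, since $B(cH_\gamma,cH_\gamma)\ne0$ when $\lambda_kc^2=1$. So the
finitely many spaces $V\cap\ker\gamma$ are proper, and we take $x$ outside their
union.
\end{proof}

\begin{lem}
Let $\f$ be a Cartan subalgebra of a Lagrangian subalgebra $\i$. Then the
centralizer $\j$ of $\f$ is a Cartan subalgebra of $\g$, one has $\f=\i\cap\j$,
and $\f$ is Lagrangian in $\j$.
\end{lem}

\begin{proof}
The complex span of $\f$ is nilpotent, so it lies in a Borel subalgebra
$\b=\t\oplus\u$. Let $\rho:\b\to\t$ be the projection. As $\f$ is a Cartan
subalgebra of $\i\cap\b$ and $\t$ is abelian, $\rho(\f)=\rho(\i\cap\b)$. This space
is Lagrangian in $\t$ by Lemma 2. By Lemma 3, some $x\in\f$ has $\rho(x)$ regular.
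By (F2), $x$ is conjugate to $\rho(x)$, so its centralizer $\j$ is a Cartan
subalgebra.

Since $\ad x$ is semisimple on $\g$ and nilpotent on $\f$, we have $\f\subset\j$.
So $\j$ is the centralizer of $\f$. The abelian algebra $\i\cap\j$ normalizes
$\f$, hence equals it. Finally $\f$ is isotropic and
$\dim_\R\f\ge\dim_\R\rho(\f)=\dim_\C\j$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
{\em The converse.} The subalgebra $\i=\h\oplus\i_\a\oplus\n$ is isotropic, and its
real dimension is $\dim_\C\l+2\dim_\C\n=\dim_\C\g$. Its radical is
$\i_\a\oplus\n$, so $[\i,\rad\i]\subset\n$. By Lemma 4, applied in $\l$, the algebra
$\h\oplus\i_\a$ contains a Lagrangian subspace of a Cartan subalgebra of $\l$. By
Lemma 3, applied in $\g$, it contains an element $x$ regular in $\g$. Then
$[x,\n]=\n$, so $\n$ is the nilpotent radical of $\i$.

It now suffices to write a given Lagrangian subalgebra $\i$ in this form for one
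parabolic subalgebra and one Levi factor. Statement a) then follows from the
converse and (F2). The other Levi factors are conjugate to the chosen one under
$N$, which preserves $\i$.

\smallskip
{\em The parabolic subalgebra.} By Lemmas 4 and 3, there are a Cartan subalgebra
$\j$ and an element $x\in\i\cap\j$ as in Lemma 3. Let $\q_k$ be the complex span
of $\pi_k(\i)$. It is a subalgebra of $\s_k$ stable under $\ad x$. The eigenspaces
of $\ad x$ in $\s_k$ are $\j\cap\s_k$ and the individual root spaces. So $\q_k$ is
the sum of $\q_k\cap\j$ and some root spaces, and
\begin{equation}
\p=\j+\sum_k\q_k
\end{equation}
is a subalgebra containing $\i$. Thus $\p^\perp\subset\i\subset\p$. If
$\g^\alpha\not\subset\p$, then $\g^{-\alpha}\subset\p^\perp\subset\p$. Hence $\p$ is
parabolic, and its nilpotent radical $\n=\p^\perp$ lies in $\i$. Let
$\l=\m\oplus\a$ be the Levi factor containing $\j$. Then $\i=\k\oplus\n$, where
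$\k=\i\cap\l$ is Lagrangian in $\l$ by Lemma 2.

\smallskip
{\em The projections of $\k$.} Let $\s$ be a simple ideal of $\m$, and let
$\varpi_\s:\p\to\s$ be the projection along $\a$, $\n$ and the other simple ideals.
Choose $k$ with $\s\subset\s_k$, so that $\varpi_\s=\varpi_\s\circ\pi_k$. By (1.1),
$\q_k$ contains the root spaces of $\s$, and hence $\s$. Therefore
$\e=\varpi_\s(\k)=\varpi_\s(\i)$ spans $\s$ over $\C$. It follows that
$\e\cap\sqrt{-1}\,\e$ is an ideal of $\s$, so $\e$ is either $\s$ or a real form
of $\s$. In both cases $\e$ is a simple real Lie algebra.

Consequently every $\varpi_\s$ kills $\rad\k$, which therefore lies in $\a$. A Levi
subalgebra $\h$ of $\k$ lies in $[\l,\l]=\m$. So $\k=\h\oplus\i_\a$, with
$\h=\i\cap\m$ and $\i_\a=\i\cap\a=\rad\k$.

\smallskip
{\em The involution.} Let $\h_t$ be the simple ideals of $\h$. Each $\varpi_\s$
maps exactly one $\h_t$ isomorphically onto $\varpi_\s(\k)$ and kills the others.
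Let $\m_{(t)}$ be the sum of the ideals $\s$ attached in this way to $\h_t$. Then
$\m=\bigoplus_t\m_{(t)}$ and $\h_t\subset\m_{(t)}$. Isotropy gives
$$\dim_\R\h_t\le\dim_\C\m_{(t)},\qquad \dim_\R\i_\a\le\dim_\C\a .$$
All these are equalities, because $\dim_\R\k=\dim_\C\l$. In particular $\i_\a$ is
Lagrangian in $\a$.

A simple ideal $\s\subset\m_{(t)}$ has complex dimension $\dim_\R\h_t$ if
$\varpi_\s(\h_t)$ is a real form, and $\frac12\dim_\R\h_t$ if
$\varpi_\s(\h_t)=\s$. So only two cases occur. Either $\m_{(t)}$ is simple and
$\h_t$ is a real form of it; we then let $\sigma$ be the corresponding
conjugation. Or $\m_{(t)}$ has two simple ideals and $\h_t$ is the graph of an
$\R$-linear isomorphism $\tau$ between them; we then put
$\sigma(y,y')=(\tau^{-1}y',\tau y)$. By Lemma 1, this defines an af-involution
with fixed algebra $\h$.

If some $\tau$ is $\C$-linear, its graph is an isotropic complex simple
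subalgebra. So when $B$ is special, $\sigma$ is antilinear and $\h$ is a real
form.
\end{proof}

\begin{rem}
The version of Theorem 1 for a $\C$-bilinear form $B$ and a complex subalgebra
$\i$, given in [D2], follows by taking $\re B$. Then $\h$ is complex, which forces
$\m_0=0$.
\end{rem}

\section{Manin triples in a complex reductive Lie algebra: descent}

\begin{prop}
Every Manin triple is conjugate under $G$ to a standard one.
\end{prop}

\begin{proof}
Let the triple be under $(\p,\p')$. Choose a Cartan subalgebra
$\j\subset\p\cap\p'$ and elements $X,X'\in\j$ defining $\p,\p'$ as in (F2). Since
$\p+\p'=\g$, no root is negative on both $X$ and $X'$. Applying this to
$\pm\alpha$ gives $\alpha(X)\alpha(X')\le0$ for every root $\alpha$. Choose a
positive system on which $X-X'$ is nonnegative. Then $\alpha(X)\ge0\ge\alpha(X')$
for positive $\alpha$. So the associated Borel subalgebra lies in $\p$ and its
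opposite lies in $\p'$, and we conclude by (F1).
\end{proof}

\begin{lem}[Gantmacher]
An automorphism $\tau$ of a nonzero real semisimple Lie algebra fixes a nonzero
vector.
\end{lem}

\begin{proof}
We may complexify. Let $S$ be the group of inner automorphisms, and suppose that
$1-\tau$ is invertible. The map $g\mapsto g\tau g^{-1}\tau^{-1}$ from $S$ to $S$
has differential $1-\tau$ at the identity, so its image contains a nonempty open
set. On that set the holomorphic function $g\mapsto\det(1-g\tau)$ equals
$\det(1-\tau)\neq0$. As $S$ is connected, the function is constant. But by (F1)
some $g\tau$ preserves a Borel subalgebra and a Cartan subalgebra in it. It then
fixes the sum of the positive coroots, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Suppose that $\p=\p'=\g$, so that $\m=\m'=[\g,\g]\ne0$. Then $\h\cap\h'=0$, and
$\m=\h\oplus\h'$ by dimension. Lemma 5, applied to $\sigma\sigma'$, gives $x\ne0$
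in $\m$ with $\sigma x=\sigma'x$. The vector $x+\sigma x$ lies in $\h\cap\h'$, so
$\sigma x=\sigma'x=-x$. Thus $x$ is orthogonal to both $\h$ and $\h'$ for the real
Killing form of $\m$, which is absurd.
\end{proof}

From now on $\p,\p',\l,\l'$ are fixed as in the Introduction, and we put
$\hh=\i\cap\l=\h\oplus\i_\a$. The root decomposition under $\j_0$ gives
$\n\cap\n'=0$ and
\begin{equation}
\l\cap\p'=\g_1\oplus(\l\cap\n'),\qquad
\p\cap\p'=\g_1\oplus(\l\cap\n')\oplus(\l'\cap\n).
\end{equation}
The first equality is a Langlands decomposition of a parabolic subalgebra of
$\l$. In particular $\l\cap\n'\subset\m$, so $\hh\cap\n'=\h\cap\n'$.

\begin{proof}[Proof of Theorem 3]
Apply Lemma 2 in $\l$, to $\hh$ and $\l\cap\p'$. It shows that $\i_1$ is a
Lagrangian subalgebra of $\g_1$, and the same holds for $\i_1'$. Write an element
of $\p\cap\p'$ as $x+y'+y$ according to (2.1). It lies in $\i$ if and only if
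$x+y'\in\hh$, and in $\i'$ if and only if $x+y\in\hh'$. Since
$\i\cap\i'\subset\p\cap\p'$, the map $x+y'+y\mapsto x$ gives an exact sequence
$$0\longrightarrow(\h\cap\n')\oplus(\h'\cap\n)\longrightarrow\i\cap\i'
\longrightarrow\i_1\cap\i_1'\longrightarrow0 .$$
The theorem follows, since two Lagrangian subspaces are complementary exactly when
their intersection is zero.
\end{proof}

\section{Manin triples in a complex reductive Lie algebra: lifting}

\begin{lem}
Let $\i$ be a Lagrangian subalgebra under $\p$. Let $\j$ be a Cartan subalgebra of
$\l$ such that $\tf=\i\cap\j$ is Lagrangian in $\j$, and put $\f=\h\cap\j$.

{\rm(i)} One has $\tf=\f\oplus\i_\a$, and $\tf,\f$ are Cartan subalgebras of
$\i,\h$. The involution $\sigma$ preserves $\j\cap\m$ and permutes the root
spaces, say $\sigma(\m^\alpha)=\m^{\ua}$.

{\rm(ii)} $\tf$ is fundamental in $\i$, or equivalently $\f$ in $\h$, if and only
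if $\ua\ne\alpha$ for all $\alpha\in\Delta(\m,\j)$.
\end{lem}

\begin{proof}
(i) The decomposition of $\tf$ follows from $\i\cap\l=\h\oplus\i_\a$ and
$\a\subset\j$. By Lemma 3, $\tf$ contains an element regular in $\g$. Its component
in $\f$ is regular in $\m$. The nilspaces of these two elements in $\i$ and $\h$
are $\tf$ and $\f$, which are therefore Cartan subalgebras. The centralizer
$\j\cap\m$ of $\f$ in $\m$ is $\sigma$-stable. Since $\sigma$ is linear or
antilinear on each simple ideal, it permutes the root spaces.

(ii) On a pair of simple ideals exchanged $\C$-linearly, no root is fixed. The
corresponding ideal of $\h$ is complex, so it has no real root. On $\m_0$, the
roots of the real form $\h\cap\m_0$ are the restrictions to $\f\cap\m_0$ of the
roots $\alpha$ of $\m_0$. There $\ua$ is the complex conjugate of $\alpha$. As
$\f\cap\m_0$ spans $\j\cap\m_0$ over $\C$, the restriction of $\alpha$ is real if
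and only if $\ua=\alpha$.
\end{proof}

The next computation gives both halves of Theorem 4.

\begin{prop}
Let $\i$ be a Lagrangian subalgebra under $\p$ with $\h\cap\n'=0$. Let $\j$ be a
Cartan subalgebra of $\g_1$ such that $\tf=\i\cap\j$ is Lagrangian in $\j$. Put
$$\c=(\m\cap\l')\cap\sigma(\m\cap\l'),\qquad \v=\l'\cap\sigma(\m\cap\n').$$

{\rm(i)} One has $r(\i)=\c^\sigma\oplus\i_\a\oplus\v$. This algebra is under the
parabolic subalgebra of $\g_1$ with Langlands decomposition $(\a\oplus\c)\oplus\v$,
and its involution is the restriction of $\sigma$ to $[\c,\c]$.

{\rm(ii)} $\tf$ is a Cartan subalgebra of both $\i$ and $r(\i)$. It is fundamental
in one if and only if it is fundamental in the other, and condition $3)$ then
holds.
\end{prop}

\begin{proof}
Let $\j_\R$ be the space of $Z\in\j\cap\m$ on which all roots are real. By Lemma 6
it is $\sigma$-stable, and $\alpha(\sigma Z)=\ua(Z)$ for $Z\in\j_\R$. An element of
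$\j_0$ defining $\p'$ as in (F2) is central in $\g_1$, so it lies in $\j$. Let
$X\in\j_\R$ be its component in $\m$, and put $Y=\sigma X$. For
$\epsilon,\delta\in\{-,0,+\}$, let $\m_{\epsilon\delta}$ be the sum of the joint
eigenspaces in $\m$ on which $\ad X$ has sign $\epsilon$ and $\ad Y$ has sign
$\delta$. Thus $\epsilon=0$ describes $\m\cap\l'$, $\epsilon=+$ describes
$\m\cap\n'$, and
$$\sigma(\m_{\epsilon\delta})=\m_{\delta\epsilon},\qquad
\c=\m_{00},\qquad \v=\m_{0+}.$$

The space $\m_{++}$ is $\sigma$-stable and lies in $\n'$. As $\h\cap\n'=0$, we have
$\sigma=-1$ on it. If it contained a root space, $\sigma$ would preserve the simple
ideal containing that root space without being antilinear on it. So $\m_{++}=0$,
and changing the signs of the roots gives $\m_{--}=0$. That is,
\begin{equation}
\alpha(X)\,\alpha(Y)\le0\qquad\text{for all }\alpha\in\Delta(\m,\j).
\end{equation}

(i) The space $\h\cap\p'$ consists of the $\sigma$-fixed vectors in
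$(\m\cap\p')\cap\sigma(\m\cap\p')=\m_{00}\oplus\m_{0+}\oplus\m_{+0}$. Hence
$$\hh\cap\p'=\c^\sigma\oplus\i_\a\oplus\{y+\sigma y: y\in\m_{0+}\}.$$
The map $\rho'$ kills $\m_{+0}$ and is the identity on
$\a\oplus\m_{00}\oplus\m_{0+}$. This gives the formula for $r(\i)$.

Next, $\g_1=\m_{0-}\oplus(\a\oplus\c)\oplus\v$ is the decomposition of $\g_1$ by the
sign of $\ad Y$. So $(\a\oplus\c)\oplus\v$ is a Langlands decomposition of a
parabolic subalgebra. Each simple ideal of $[\c,\c]$ lies in a simple ideal of
$\m$. If $\sigma$ preserves the former, it preserves the latter and is antilinear
there. So $\sigma$ induces an af-involution of $[\c,\c]$. The algebra
$\c^\sigma\oplus\i_\a$ is the sum of $[\c,\c]^\sigma$ and a subspace of the center
of $\a\oplus\c$. Both are isotropic, and the second has half the dimension of that
center, because $r(\i)$ is Lagrangian by Theorem 3. The converse part of Theorem 1
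now gives (i).

(ii) We have $\tf\subset r(\i)$, so $\tf=r(\i)\cap\j$ by isotropy. Thus Lemma 6
applies to both $\i$ and $r(\i)$. If $\ua=\alpha$, then $\alpha(X)=\alpha(Y)$, and
both are zero by (3.1). So every root of $\m$ fixed by $\sigma$ is a root of
$[\c,\c]$. The two notions of fundamental therefore agree.

Suppose that no root is fixed. Since $\alpha(Z-\sigma Z)=(\alpha-\ua)(Z)$ on
$\j_\R$, there is $Z\in\j_\R$, regular in $\m$, with $\sigma Z=-Z$. For small
$\eta>0$, the element $W=X-Y+\eta Z$ is regular in $\m$, and $\sigma W=-W$. The
Borel subalgebra $\b$ of $\m$ defined by $W$ is thus opposite to $\sigma(\b)$. If
$\alpha(X)<0$, then $\alpha(Y)\ge0$ by (3.1), so $\alpha(W)<0$. Hence
$\b\subset\m\cap\p'$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Let $\tf$ be any Cartan subalgebra of a Lagrangian subalgebra $\i_1$ of $\g_1$. By
Lemma 4 in $\g_1$, we have $\tf=\i_1\cap\j$, where $\j$ is a Cartan subalgebra of
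$\g_1$ in which $\tf$ is Lagrangian. By Lemma 3 in $\g$, the space $\tf$ contains
an element $x$ regular in $\g$. So $\j$ is the centralizer of $\tf$ in $\g$. By
(F2), exactly one Levi factor of $\p_1$ contains $\tf$, and it contains $\j$.

\smallskip
(i) Take $\tf$ fundamental in $\i_1=r(\i)$. Since $\h\cap\n'=0$, the map
$\rho':\hh\cap\p'\to\i_1$ is an isomorphism of Lie algebras. The preimage $\e$ of
$\tf$ is therefore abelian, and it contains an element $x+y$ with
$y\in\l\cap\n'$. By (F2), applied in $\l$, some $u\in\exp(\l\cap\n')$ satisfies
$\Ad u\,(x+y)=x$. Then $\Ad u\,(\e)$ commutes with $x$, so it lies in $\j$. As
$\rho'\circ\Ad u=\rho'$ on $\p'$, we get
$$\Ad u\,(\e)=\rho'(\Ad u\,(\e))=\rho'(\e)=\tf .$$

Conjugate the triple by $u\in P\cap P'$. This does not move $\i'$, which contains
$\n'$. It does not move $r(\i)$ either, since $u$ preserves $\l$ and $\p'$ and
$\rho'\circ\Ad u=\rho'$. After the conjugation, $\tf\subset\i$. In the same way,
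conjugation by an element of $\exp(\l'\cap\n)$ achieves $\tf'\subset\i'$ without
moving $\i$ or the predecessor.

Now $\tf=\i\cap\j$ by isotropy. Condition 2) holds by Theorem 3, and 1) by
Lemma 6(i). Proposition 2(i) gives 4), 5) and 6). Proposition 2(ii) gives 3) and
shows that $\tf$ is fundamental in $\i$. The primed statements follow by symmetry.

\smallskip
(ii) By 1) and Theorem 1, $\i$ is a Lagrangian subalgebra under $\p$ containing
$\tf$. So $\tf=\i\cap\j$, and by 2) Proposition 2 applies. Together with 4), 5)
and 6), it shows that $r(\i)$ contains $\tf$, $\i_1\cap\m_1$ and $\n_1$. These three
spaces span $\i_1$. Indeed, this follows from Theorem 1 d), because the
intersection of $\i_1$ with the center of the Levi factor in 4) lies in
$\i_1\cap\j=\tf$. Both $\i_1$ and $r(\i)$ are Lagrangian in $\g_1$, so
$r(\i)=\i_1$. Likewise $r'(\i')=\i_1'$.

By Theorem 3, $(B,\i,\i')$ is a Manin triple with predecessor
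$(B_1,\i_1,\i_1')$. By Proposition 2(ii), $\tf$ and $\tf'$ are fundamental Cartan
subalgebras of $\i$ and $\i'$.
\end{proof}

Conditions $3)$ and $3')$ were not used in the proof of (ii), so they follow from
the others. The freedom to prescribe the link also gives the stronger normal form
of [D2]. Below, predecessors are called standard with respect to the
intersections of $\b_0$ and $\b_0'$ with their ambient algebras.

\begin{cor}
Every Manin triple is conjugate under $G$ to a standard triple $(B,\i,\i')$ whose
successive predecessors, down to $\j_0$, are all standard, and for which
$(\i\cap\j_0,\i'\cap\j_0)$ is a link at every step.
\end{cor}

\begin{proof}
We use induction on $\dim\g$, the abelian case being trivial. By Proposition 1 we
may take the triple standard, and then $\g_1\ne\g$ by Theorem 2. Conjugation by
$G_1$ commutes with $r$ and $r'$, so we may assume that the predecessor has the
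required form. Apply Theorem 4(i) with $\tf=\i_1\cap\j_0$ and
$\tf'=\i_1'\cap\j_0$.
\end{proof}

\section*{References}
\begin{description}
\item[{[Bor]}] BOREL A., {\em Linear algebraic groups}, 2nd ed., Graduate Texts in
Math. 126, Springer, 1991.
\item[{[Bou]}] BOURBAKI N., {\em Groupes et alg\`ebres de Lie}, Chapitres I,
IV--VI, VII--VIII, Hermann, Paris, 1960, 1968, 1975.
\item[{[D1]}] DELORME P., {\em Sur les triples de Manin pour les alg\`ebres de Lie
r\'eductives complexes}, arXiv:math/9912055.
\item[{[D2]}] DELORME P., {\em Classification des triples de Manin pour les
alg\`ebres de Lie r\'eductives complexes}, J. Algebra 246 (2001), 97--174;
arXiv:math/0003123.
\item[{[EL]}] EVENS S., LU J.-H., {\em On the variety of Lagrangian subalgebras, I
and II}, arXiv:math/9909005 and arXiv:math/0409236.
\item[{[G]}] GANTMACHER F., {\em Canonical representation of automorphisms of a
complex semi-simple Lie group}, Mat. Sbornik 47 (1939), 101--144.
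\item[{[J]}] JACOBSON N., {\em A note on automorphisms of Lie algebras}, Pacific
J. Math. 12 (1962), 303--315.
\item[{[K1]}] KAROLINSKY E., {\em A classification of Poisson homogeneous spaces of
a compact Poisson--Lie group}, Mat. Fiz. Anal. Geom. 3 (1996).
\item[{[K2]}] KAROLINSKY E., {\em A classification of Poisson homogeneous spaces of
complex reductive Poisson--Lie groups}, arXiv:math/9901073.
\item[{[Kn]}] KNAPP A. W., {\em Lie groups beyond an introduction}, 2nd ed.,
Birkh\"auser, 2002.
\item[{[LY]}] LU J.-H., YAKIMOV M., {\em Group orbits and regular partitions of
Poisson manifolds}, arXiv:math/0609732.
\item[{[M1]}] MATSUKI T., {\em The orbits of affine symmetric spaces under the
action of minimal parabolic subgroups}, J. Math. Soc. Japan 31 (1979), 331--357.
\item[{[M2]}] MATSUKI T., {\em Orbits on affine symmetric spaces under the action
of parabolic subgroups}, Hiroshima Math. J. 12 (1982), 307--320.
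\item[{[S]}] STEINBERG R., {\em Endomorphisms of linear algebraic groups}, Mem.
Amer. Math. Soc. 80 (1968).
\end{description}

\end{document}
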